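\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
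\newtheorem{remark}[lemma]{Remark}

\title{Isometries of Free Wasserstein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the isometries of the space of non-commutative laws of $m\geq 2$ bounded self-adjoint variables, equipped with the free $p$-Wasserstein metric of Biane and Voiculescu, for every $1<p<\infty$. For $p=2$, we prove that the isometry group is generated by the rigid motions of $\RR^m$, the rotations of each law about its mean, and transposition, which replaces a von Neumann algebra by its opposite. We then prove that the rotations disappear for $p\neq 2$. Finally, we show that the trace simplex of the free product of $m$ copies of $C[-R,R]$ has exactly $2^{m+1}m!$ isometries.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a tuple $X=(X_1,\dots,X_m)$ of self-adjoint elements of a tracial von Neumann algebra $(M,\tau)$, its \emph{law} $\lambda_X$ is the collection of all moments $\tau(X_{i_1}\cdots X_{i_n})$. Biane and Voiculescu \cite{BV} equipped the set $\Sigma_m$ of these laws with the \emph{free $p$-Wasserstein metric} $\W_p$, which for $p=2$ restricts to the classical Wasserstein metric on laws of commuting tuples. This leads to the following problem: \emph{What are the isometries of $(\Sigma_m,\W_p)$, and how much of the operator-algebraic structure must they preserve?}

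The classical version of this problem goes back to Kloeckner \cite{Klo}, who solved it for the quadratic Wasserstein space of $\RR^m$. After many further contributions (see, for example, \cite{GTV,CGKS,Len1}), it was recently settled for all geodesic Polish spaces and all $1<p<\infty$ in \cite{ACL,Len2}. In the non-commutative direction, isometries have been classified for quantum Wasserstein distances between the states of a finite-dimensional quantum system \cite{GPTV,BSV,Bun}. To our knowledge, the isometries of the Biane--Voiculescu space were not known for any $m\geq2$. The results just mentioned do not apply to it, since $(\Sigma_m,\W_2)$ is not separable and the laws of matrix tuples are not dense in it \cite[Section 1.2]{GJNS}. In this paper, we solve the problem for all $m\geq 2$ and $1<p<\infty$.

We begin with the quadratic case. Write $\overline X=(\tau(X_1),\dots,\tau(X_m))$ for the mean of $X$. The \emph{transpose} $\mu^\top$ of a law $\mu$ is obtained by reversing the order of the variables in every moment. Isometries are always assumed to be surjective.

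\begin{thm}\label{t:quadratic}
Let $m\geq2$. The isometries of $(\Sigma_m,\W_2)$ are precisely the maps
\[
\lambda_X\mapsto \lambda_{\varphi(\overline X)+U(X-\overline X)}
\qquad\text{and}\qquad
\lambda_X\mapsto \bigl(\lambda_{\varphi(\overline X)+U(X-\overline X)}\bigr)^\top,
\]
where $\varphi\in\Isom(\RR^m)$ and $U\in\Or(m)$. These maps are pairwise distinct, and
\[
\Isom(\Sigma_m,\W_2)\cong\Isom(\RR^m)\times\Or(m)\times\ZZ/2.
\]
\end{thm}

The maps of the first kind extend the isometries found by Kloeckner. Transposition fixes every commutative law, and plays the role of the antiunitary symmetries in Wigner's theorem. The case $m=1$ is classical, since $\Sigma_1$ consists of ordinary probability measures.

Every law $\mu=\lambda_X$ determines the tracial von Neumann algebra $W^*(\mu)$ generated by $X$. An invertible affine change of variables does not alter this algebra, and transposition replaces it by its opposite. Theorem~\ref{t:quadratic} therefore has the following consequence.

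\begin{cor}\label{c:algebra}
Let $m\geq 2$ and $\Phi\in\Isom(\Sigma_m,\W_2)$. Then $W^*(\Phi(\mu))$ is trace-preservingly isomorphic or anti-isomorphic to $W^*(\mu)$ for every $\mu$. In particular, $\Phi$ preserves the sets of commutative, of amenable and of Connes-embeddable laws. If $\Phi$ fixes every commutative law, then it is the identity or transposition.
\end{cor}

Our second result shows that the rotations about the mean are special to the exponent $2$. Here $\ell_p^m$ denotes $\RR^m$ with the $p$-norm. For $p\neq2$, its isometries are generated by translations and signed permutations of the coordinates.

\begin{thm}\label{t:other p}
Let $m\geq2$, $1<p<\infty$ and $p\neq2$. Every isometry of $(\Sigma_m,\W_p)$ is of the form $\lambda_X\mapsto\lambda_{\varphi(X)}$ or $\lambda_X\mapsto(\lambda_{\varphi(X)})^\top$ with $\varphi\in\Isom(\ell_p^m)$. Thus $\Isom(\Sigma_m,\W_p)\cong\Isom(\ell_p^m)\times\ZZ/2$.
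\end{thm}

Finally, we consider the set $\Sigma_{m,R}$ of laws of tuples with $\|X_j\|\leq R$ for all $j$. This is the simplex of tracial states on the full free product of $m$ copies of $C[-R,R]$, as in \cite[Section 1.2]{BV}.

\begin{thm}\label{t:simplex}
Let $m\geq2$, $R>0$ and $1<p<\infty$. The group $\Isom(\Sigma_{m,R},\W_p)$ is generated by the signed permutations of the variables and by transposition. It has order $2^{m+1}m!$.
\end{thm}

We do not treat the exponents $p=1$ and $p=\infty$, or non-surjective isometric embeddings.

\section{Preliminaries}\label{s:preliminaries}

\subsection{Laws and the free Wasserstein metric}
We refer to \cite{BV,GJNS,VDN} for background. A \emph{tracial algebra} is a von Neumann algebra with a faithful normal tracial state, which we always denote by $\tau$. A \emph{tuple} is an $m$-tuple of bounded self-adjoint elements of a tracial algebra. Its law is the linear functional
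\[
\lambda_X\colon\CC\langle x_1,\dots,x_m\rangle\to\CC,\qquad \lambda_X(f)=\tau(f(X)).
\]
The law determines $W^*(X)$, together with its trace and its generators, up to isomorphism. For a single self-adjoint element $A$, we write $\law(A)$ for its spectral distribution. For $v\in\RR^m$, we write $v\cdot X=\sum_jv_jX_j$ and $Av=(v_1A,\dots,v_mA)$. Affine maps of $\RR^m$ act on tuples, and hence on laws. We denote the latter action by $\varphi_\#$.

A \emph{coupling} of $\mu,\nu\in\Sigma_m$ is a pair $(X,Y)$ of tuples in one tracial algebra with $\lambda_X=\mu$ and $\lambda_Y=\nu$. For $1<p<\infty$, set
\[
\|X\|_p=\Bigl(\sum_{j}\tau(|X_j|^p)\Bigr)^{1/p},\qquad \W_p(\mu,\nu)=\inf\|X-Y\|_p,
\]
where the infimum runs over all couplings. Then $\W_p$ is a metric and the infimum is attained \cite[Theorem 1.3 and Proposition 1.4]{BV}. The norm $\|\cdot\|_p$ is strictly convex \cite[Section 5]{PX}, and $\|\cdot\|_2$ comes from the inner product $\langle X,Y\rangle=\sum_j\tau(X_jY_j)$. An unadorned $\|\cdot\|$ is the operator norm.

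If $w$ is a word of length $n$, replacing one letter at a time gives
\begin{equation}\label{e:moments}
|\mu(w)-\nu(w)|\leq nR^{n-1}\W_p(\mu,\nu)\qquad(\mu,\nu\in\Sigma_{m,R}).
\end{equation}
Direct sums show that $\Sigma_{m,R}$ is convex, and that the mixtures $\mu_t=(1-t)\mu+t\nu$ satisfy $\W_p(\mu_s,\mu_t)^p\leq m(2R)^p|s-t|$. In particular, $t\mapsto\mu_t$ is continuous.

Let $A,B$ be self-adjoint elements of a tracial algebra $M$. Left multiplication by $A$ and right multiplication by $B$ commute on $L^2(M)$. Their joint spectral measure at the vector $1$ is a classical coupling $\pi$ of $\law(A)$ and $\law(B)$, and
\begin{equation}\label{e:joint}
\|h(A)-B\|_2^2=\int|h(s)-t|^2\,d\pi(s,t)
\end{equation}
for every continuous real function $h$. This is the argument of \cite[Theorem 1.5]{BV}, and it shows that $\W_2$ is the classical metric on $\Sigma_1$.

\subsection{Examples of isometries}\label{ss:examples}
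Every $\varphi\in\Isom(\ell_p^m)$ is affine and preserves $\|X-Y\|_p$, so $\varphi_\#$ is an isometry of $(\Sigma_m,\W_p)$. Next, for $U\in\Or(m)$, define the \emph{rotation about the mean} by
\[
\cR_U(\lambda_X)=\lambda_{\overline X+U(X-\overline X)}.
\]
Since $\|X-Y\|_2^2=|\overline X-\overline Y|^2+\|(X-\overline X)-(Y-\overline Y)\|_2^2$, this is an isometry for $\W_2$. The construction is that of \cite[Proposition 6.1]{Klo}; it was extended to spaces with a Hilbert factor in \cite{CGKS}.

Finally, $(\lambda_X)^\top$ is the law of $X$ regarded as a tuple in the opposite algebra. Hence transposition is an isometry for every $\W_p$, and it commutes with all the maps above. On the real algebra
\[
\cP=\RR\langle x_1,\dots,x_m\rangle
\]
the law $\mu^\top$ is the complex conjugate of $\mu$. We regard $\re\mu$ and $\im\mu$ as real linear functionals on $\cP$.

Transposition is not the identity when $m\geq2$. Indeed, let $E_{kl}$ be the matrix units of $M_3(\CC)$, and take $X_1=E_{11}+2E_{22}+3E_{33}$ and $X_2=B+B^*$ with $B=E_{12}+E_{23}+iE_{31}$. Each $E_{kk}$ is a real polynomial in $X_1$, and $\tau(E_{11}X_2E_{22}X_2E_{33}X_2)=i/3$.

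\subsection{Dirac laws and dilations}\label{ss:dirac}
The \emph{Dirac law} $\delta_a$ is the law of the scalar tuple $a\in\RR^m$. Clearly, $\W_p(\delta_a,\lambda_X)=\|X-a\|_p$. For $t>0$, let $D_{a,t}(\lambda_X)=\lambda_{a+t(X-a)}$. The next two lemmas follow the classical arguments based on extending geodesics \cite{Klo,GTV}.

\begin{lemma}\label{l:dirac}
A law $\mu$ is a Dirac law if and only if, for every $\nu$, there exists $\rho$ with $\W_p(\mu,\nu)=\W_p(\nu,\rho)=\frac12\W_p(\mu,\rho)$.
\end{lemma}

\begin{proof}
If $\mu=\delta_a$, take $\rho=D_{a,2}(\nu)$. Conversely, take $\nu=\delta_0$, and realise $\mu$ and the resulting $\rho$ by tuples $X\otimes1$ and $1\otimes Z$ in a tensor product. Then $\|X\|_p=\|Z\|_p$ and
\[
2\|X\|_p=\W_p(\mu,\rho)\leq\|X\otimes1-1\otimes Z\|_p\leq2\|X\|_p.
\]
Strict convexity gives $X\otimes1=-1\otimes Z$, so $X$ is scalar.
\end{proof}

\begin{lemma}\label{l:dilation}
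Let $0<t<1$ and $r=\W_p(\delta_a,\mu)$. Then $D_{a,t}(\mu)$ is the only law $\rho$ with $\W_p(\delta_a,\rho)=tr$ and $\W_p(\rho,\mu)=(1-t)r$.
\end{lemma}

\begin{proof}
The law $D_{a,t}(\mu)$ has these properties by the obvious coupling and the triangle inequality. If $\rho$ has them and $(Z,X)$ is an optimal coupling of $\rho$ and $\mu$, then $\|X-a\|_p=\|X-Z\|_p+\|Z-a\|_p$. Strict convexity gives $Z-a=t(X-a)$.
\end{proof}

\begin{proposition}\label{p:dirac}
For every $\Phi\in\Isom(\Sigma_m,\W_p)$ there exists $\varphi\in\Isom(\ell_p^m)$ such that $\varphi_\#^{-1}\circ\Phi$ fixes every Dirac law. An isometry that fixes every Dirac law commutes with all dilations $D_{a,t}$ and with all translations.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:dirac}, $\Phi$ permutes the Dirac laws, which form a copy of $\ell_p^m$. This proves the first claim. By Lemma~\ref{l:dilation}, an isometry fixing $\delta_a$ commutes with $D_{a,t}$ for $t<1$, and hence with its inverse. Finally, $D_{a,1/2}\circ D_{0,2}$ is translation by $a/2$.
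\end{proof}

Our strategy for Theorem~\ref{t:quadratic} is as follows. We first reduce to an isometry that preserves the distribution of every $v\cdot X$. In the commutative setting, the Cram\'er--Wold theorem would finish the proof here, but these distributions only determine the symmetrised moments of $X$. We therefore show that the isometry also commutes with certain non-linear changes of variables, which are nearest-point projections. Differentiating them yields a Lie algebra of derivations that produces new invariant moments from old ones. After a small perturbation inside $3\times3$ matrices, this recovers the real part of every moment. A density argument then determines the imaginary parts up to one global sign.

Nearest-point projections onto measures carried by a geodesic appear in \cite{Klo} and \cite[Section 6]{CGKS}. Generating vector fields by brackets of elementary ones is in the spirit of \cite{AL}, and our use of spare matrix entries to build words letter by letter is similar to the register technique of \cite{BC}.

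\section{Proof of Theorem~\ref{t:quadratic}: Isometries in the quadratic case}\label{s:quadratic}

Throughout this section, $p=2$ and $m\geq2$. Given an isometry $\Phi$ and a tuple $X$, we write $X'$ for any tuple with $\lambda_{X'}=\Phi(\lambda_X)$.

\subsection{Invariance of distributions on lines}\label{ss:lines}

\begin{definition}
An isometry $\Phi$ is \emph{normalised} if $\law(v\cdot X')=\law(v\cdot X)$ for every tuple $X$ and every $v\in\RR^m$.
\end{definition}

The inverse of a normalised isometry is normalised. Such an isometry preserves each $\Sigma_{m,R}$, since $\law(X_j)$ determines $\|X_j\|$.

Call $\mu=\lambda_X$ \emph{centred} if $\overline X=0$. For centred laws $\mu=\lambda_X$ and $\nu$, define
\[
V(\mu)=\{v\in\RR^m:v\cdot X=0\}^\perp,\qquad C(\mu,\nu)=\sup\langle X,Y\rangle,
\]
where the supremum runs over all couplings. Then
\begin{equation}\label{e:C}
2C(\mu,\nu)=\W_2(\mu,\delta_0)^2+\W_2(\nu,\delta_0)^2-\W_2(\mu,\nu)^2.
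\end{equation}
The condition $C(\mu,\nu)=0$ says that the independent coupling is optimal. For classical measures, this relation is studied in \cite[Section 3]{Len2}.

\begin{lemma}\label{l:orthogonal}
For centred laws, $C(\mu,\nu)=0$ if and only if $V(\mu)\perp V(\nu)$.
\end{lemma}

\begin{proof}
Let $\mu=\lambda_X$ and $\nu=\lambda_Y$. The orthogonal projection onto $V(\mu)$ fixes $X$, and similarly for $Y$. Hence, if $V(\mu)\perp V(\nu)$, every coupling has $\langle X,Y\rangle=0$.

Assume now that the two subspaces are not orthogonal. Consider the linear map $A\mapsto\tau(AX)\in\RR^m$ on the self-adjoint elements of trace zero in $W^*(X)$. A vector $v$ is orthogonal to its range exactly when $v\cdot X=0$, so the range is $V(\mu)$. We may therefore choose self-adjoint contractions $A\in W^*(X)$ and $B\in W^*(Y)$ of trace zero with $\tau(AX)\cdot\tau(BY)>0$.

Let $t$ be the coordinate function on $[-1,1]$, with normalised Lebesgue measure. The self-adjoint unitary
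\[
s=\sgn(A\otimes1-1\otimes t)\in W^*(X)\mathbin{\overline\otimes} L^\infty[-1,1]
\]
has conditional expectation $A$ onto $W^*(X)$. Thus $\tau(s)=0$ and $\tau(sX)=\tau(AX)$. Construct $\tilde s$ from $B$ in the same way, and form the free product of the two algebras with amalgamation over $\CC^2$, identifying $s$ with $\tilde s$ (see \cite[Section 3.8]{VDN}). If $E$ is the conditional expectation onto $\CC^2$, then
\[
\tau(X_jY_j)=\tau(E(X_j)E(Y_j))=\tau(AX_j)\tau(BY_j).
\]
This coupling has $\langle X,Y\rangle>0$.
\end{proof}

\begin{proposition}\label{p:normalise}
If $\Phi\in\Isom(\Sigma_m,\W_2)$ fixes every Dirac law, then $\cR_U^{-1}\circ\Phi$ is normalised for some $U\in\Or(m)$.
\end{proposition}

\begin{proof}
The mean of $\mu$ is the minimiser of $a\mapsto\W_2(\mu,\delta_a)$. Hence $\Phi$ preserves the set of centred laws and, by \eqref{e:C}, the function $C$.

\emph{Step 1: the action on subspaces.} Every subspace of $\RR^m$ is of the form $V(\nu)$. By Lemma~\ref{l:orthogonal}, $V(\mu_1)\subset V(\mu_2)$ if and only if $C(\mu_2,\nu)=0$ implies $C(\mu_1,\nu)=0$ for all centred $\nu$. Thus $V(\mu)\mapsto V(\Phi(\mu))$ is a well-defined automorphism of the ordered set of subspaces. In particular, it permutes the lines.

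For unit vectors $v,w$, we have $\langle Av,Bw\rangle=(v\cdot w)\tau(AB)$. It follows that $|v\cdot w|$ is the maximum of $C(\mu,\nu)$ over the centred laws at distance $1$ from $\delta_0$ with $V(\mu)=\RR v$ and $V(\nu)=\RR w$. Our permutation of the lines therefore preserves angles. It is an isometry of the round real projective space, and so is induced by some $U\in\Or(m)$. Replacing $\Phi$ by $\cR_U^{-1}\circ\Phi$, we may assume that it is the identity.

\emph{Step 2: all lines carry the same map.} Let $K$ be the set of centred laws in $\Sigma_1$. For a unit vector $v$, the map $\law(A)\mapsto\lambda_{Av}$ identifies $K$ isometrically with the set $K_v$ of centred laws with $V(\mu)\subset\RR v$. Since $\Phi(K_v)=K_v$, we obtain an isometry $\psi_v$ of $K$. It fixes $\delta_0$, and it commutes with positive scalings by Proposition~\ref{p:dirac}.

For a centred tuple $X$ and a unit vector $w$,
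\[
\|X-Bw\|_2^2=\|X-(w\cdot X)w\|_2^2+\|w\cdot X-B\|_2^2 .
\]
Hence $\lambda_{(w\cdot X)w}$ is the unique point of $K_w$ nearest to $\lambda_X$, and so
\begin{equation}\label{e:psi}
\law(w\cdot X')=\psi_w(\law(w\cdot X)).
\end{equation}
Applying \eqref{e:psi} to $X=Av$ with $v\cdot w>0$ gives $\psi_w=\psi_v$. As $m\geq2$, the unit sphere is connected, so $\psi_v=\psi$ does not depend on $v$. The identity $Av=(-A)(-v)$ now shows that $\psi$ commutes with the reflection $r\colon\law(A)\mapsto\law(-A)$.

\emph{Step 3: $\psi$ is the identity or $r$.} We use the description of two-point measures from \cite[Section 5]{Klo}. Quantile functions identify $K$ isometrically with the convex cone of bounded non-decreasing functions of mean zero in $L^2(0,1)$. Both $\psi$ and $r$ preserve inner products on this cone, and hence preserve positive linear combinations.

The extreme rays of $K$ are spanned by the two-valued functions, since any other non-zero $f\in K$ splits non-trivially after centring the decomposition $f=\min(f,c)+(f-c)_+$, for a suitable $c$. For $s\in\RR$, let $u_s$ be the two-valued unit vector with its jump at $e^{2s}/(1+e^{2s})$. Direct computation gives
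\[
\langle u_s,u_t\rangle=e^{-|s-t|},\qquad r(u_s)=u_{-s}.
\]
The first identity shows that $\psi(u_s)=u_{\pm s+c}$ for some fixed sign and constant $c$. Since $\psi$ commutes with $r$, the second forces $c=0$. Positive combinations of the $u_s$ are dense in $K$, so $\psi\in\{\id,r\}$.

Composing with $\cR_{-I}$ if necessary, we obtain $\psi=\id$. Then \eqref{e:psi} is the required identity for centred tuples. The general case follows because $\Phi$ commutes with translations.
\end{proof}

\subsection{Invariance under changes of variables}
From now until the end of Proposition~\ref{p:normalised}, we fix a normalised isometry $\Phi$.

\begin{lemma}\label{l:shear}
Let $X$ be a tuple, $v$ a unit vector, and $h$ a continuous non-decreasing function on an interval containing the spectrum of $v\cdot X$. Set
\[
T(X)=X+\bigl(h(v\cdot X)-v\cdot X\bigr)v.
\]
Then $\Phi(\lambda_{T(X)})=\lambda_{T(X')}$.
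\end{lemma}

\begin{proof}
Let $S$ be the set of laws $\lambda_Y$ with $\law(v\cdot Y)=\law(h(v\cdot X))$. Then $\Phi(S)=S$, and $X'$ defines the same set $S$. It is therefore enough to show that $\lambda_{T(X)}$ is the unique point of $S$ nearest to $\lambda_X$.

Let $(X,Y)$ be a coupling with $\lambda_Y\in S$, let $\Pi$ be the orthogonal projection onto $v^\perp$, and let $\pi$ be the joint spectral measure of $v\cdot X$ and $v\cdot Y$. On the real line, the monotone plan is the unique optimal plan for the quadratic cost \cite[Theorem 2.9]{San}. Hence, by \eqref{e:joint},
\[
\|X-Y\|_2^2=\|\Pi X-\Pi Y\|_2^2+\int|s-t|^2\,d\pi(s,t)\geq\|v\cdot X-h(v\cdot X)\|_2^2,
\]
with equality exactly when $\Pi Y=\Pi X$ and $\pi$ is concentrated on the graph of $h$. By \eqref{e:joint} again, the latter condition means that $v\cdot Y=h(v\cdot X)$. Thus equality holds if and only if $Y=T(X)$. Since optimal couplings exist, the claim follows.
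\end{proof}

We now consider the invariant real moments and the derivations that preserve them:
\begin{align*}
\cF&=\{f\in\cP:\re\Phi(\mu)(f)=\re\mu(f)\text{ for all }\mu\in\Sigma_m\},\\
\g&=\{\Delta:\Delta\text{ is a derivation of }\cP\text{ and }\Delta(\cF)\subset\cF\}.
\end{align*}
The set $\cF$ is a linear subspace. It contains all powers $x_j^n$, all commutators, and all differences $f-f^*$, where $*$ reverses words. The set $\g$ is a Lie algebra under the commutator. We write $q\,\partial_j$ for the derivation that sends $x_j$ to $q\in\cP$ and the other generators to $0$.

\begin{lemma}\label{l:generators}
For every unit vector $v$ and every real polynomial $k$ in one variable, $\g$ contains the derivation $\sum_jv_j\,k(v\cdot x)\,\partial_j$.
\end{lemma}

\begin{proof}
Let $f\in\cF$ and let $X$ be a tuple. For small $|t|$, the function $h(s)=s+tk(s)$ is increasing on $[-\|v\cdot X\|,\|v\cdot X\|]$. Lemma~\ref{l:shear} gives
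\[
\re\tau\bigl(f(X+t\,k(v\cdot X)v)\bigr)=\re\tau\bigl(f(X'+t\,k(v\cdot X')v)\bigr).
\]
Differentiate at $t=0$.
\end{proof}

\begin{lemma}\label{l:brackets}
Let $j\geq2$, and write $y=x_j$ and $\partial=\partial_j$. For all $a,b\in\RR[x_1]$ and $1\leq i\leq m$, the Lie algebra $\g$ contains
\[
(ay^2+y^2a)\,\partial,\qquad(ayb+bya)\,\partial,\qquad(ax_ia)\,\partial.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:generators}, $\g$ contains $x_i^n\partial_i$ for all $n\geq0$, and $x_i\partial_j+x_j\partial_i$. For $i\neq j$, we have
\[
[x_i\partial_i,\;x_i\partial_j+x_j\partial_i]=x_i\partial_j-x_j\partial_i,
\]
so $x_i\partial\in\g$. Hence $a\,\partial=[a\,\partial_1,x_1\partial]\in\g$. Using $ab=ba$, we compute successively
\begin{align*}
[a\,\partial,\;y^2\partial]&=(ay+ya)\,\partial,\\
[(ay+ya)\,\partial,\;y^2\partial]&=2\,(yay)\,\partial,\\
[a\,\partial,\;y^3\partial]&=(ay^2+y^2a)\,\partial+(yay)\,\partial,\\
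[b\,\partial,\;(ay^2+y^2a)\,\partial]&=(ayb+bya)\,\partial+(aby+yab)\,\partial.
\end{align*}
These identities give the first two derivations in the statement. For $i=j$, the third is a special case of the second. For $i\neq j$, it equals $[x_i\partial,(aya)\,\partial]$.
\end{proof}

\subsection{Invariance of the real parts of moments}
Let $P\in\RR[x_1]$, let $\cA$ be the quotient of $\cP$ by the ideal generated by $P$, and let $\cF_P$ be the image of $\cF$ in $\cA$. If $P(Y_1)=0$, then also $P(Y_1')=0$, because $\Phi$ is normalised. Therefore,
\begin{equation}\label{e:FP}
\re\tau(f(Y'))=\re\tau(f(Y))\qquad\text{whenever }f\in\cF_P\text{ and }P(Y_1)=0.
\end{equation}
The derivations in Lemma~\ref{l:brackets} annihilate $x_1$, so they descend to $\cA$ and preserve $\cF_P$. The next lemma uses them to insert an arbitrary word into a triangle of off-diagonal blocks.

\begin{lemma}\label{l:blocks}
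Let $e_1,e_2,e_3\in\RR[x_1]$ be pairwise orthogonal idempotents modulo $P$. In $\cA$, put $y=x_2$, $y_{kl}=e_kye_l$ and $z_i=e_1x_ie_1$. Then $\cF_P$ contains the following elements:
\begin{enumerate}
\item $(e_kx_je_l+e_lx_je_k)^n$, for $k\neq l$, $j\geq2$ and $n\geq1$;
\item $y_{12}\,y_{23}\,y_{31}\,z_{i_1}\cdots z_{i_n}$, for $n\geq0$ and $1\leq i_1,\dots,i_n\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $s=e_kx_je_l+e_lx_je_k$. The derivation $S=s\,\partial_j$ preserves $\cF_P$, and satisfies $S(s)=s$ and $S(x_j-s)=0$. Expand $x_j^n=(s+(x_j-s))^n$ as $f_0+\dots+f_n$, where $f_d$ collects the terms with $d$ factors $s$. Then $S(f_d)=df_d$. Since $x_j^n\in\cF_P$, applying a suitable polynomial in $S$ shows that $s^n=f_n\in\cF_P$.

For (2), write $\partial=\partial_2$, $c=y_{12}y_{23}y_{31}$, $s_{kl}=y_{kl}+y_{lk}$ and $S_{kl}=s_{kl}\,\partial$. The derivation $S_{kl}$ annihilates the other two of the elements $s_{12},s_{23},s_{31}$. Hence $S_{12}S_{23}S_{31}(y^3)\in\cF_P$ is the sum of the products of these three elements in all six orders. Each product is obtained from $s_{12}s_{23}s_{31}=c$ by a cyclic permutation and possibly a reversal, so it is congruent to $c$ modulo $\cF_P$. Thus $c\in\cF_P$.

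Let $Q=(e_3y^2+y^2e_3)\,\partial$. Since $e_1Q(y)e_1=0$, we have $Q(z_i)=0$ for every $i$. By Lemma~\ref{l:brackets}, $\cF_P$ is preserved by
\[
\Delta_i=[z_i\,\partial,\;Q]=(e_3yz_i+z_iye_3)\,\partial=(y_{31}z_i+z_iy_{13})\,\partial .
\]
The element $\Delta_i(y)$ has non-zero blocks only in positions $(3,1)$ and $(1,3)$. Consequently, $\Delta_i$ annihilates $y_{12}$, $y_{23}$ and $z_1,\dots,z_m$, while $\Delta_i(y_{31})=y_{31}z_i$. It follows that
\[
\Delta_i(c\,z_{i_1}\cdots z_{i_n})=c\,z_i\,z_{i_1}\cdots z_{i_n},
\]
and (2) follows by induction on $n$.
\end{proof}

To apply this lemma, we perturb a given tuple inside a matrix algebra. Let $X$ be a tuple in $M$ such that $X_1$ has finite spectrum. Let $d\geq3$, and let $B\in M\otimes M_d(\CC)$ be self-adjoint. For $\eps>0$, define a tuple $Y$ in $M\otimes M_d(\CC)$ by
\begin{equation}\label{e:perturb}
Y_1=X_1\otimes1+\eps\sum_{k=1}^dk\,E_{kk},\qquad Y_2=X_2\otimes1+\eps B,\qquad Y_j=X_j\otimes1\quad(j\geq3),
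\end{equation}
where $E_{kl}$ stands for $1\otimes E_{kl}$. For small $\eps$, the numbers $t+\eps k$, with $t$ in the spectrum of $X_1$ and $1\leq k\leq d$, are distinct. Then each $E_{kk}$ is a real polynomial in $Y_1$. Note also that every tuple is a norm limit of tuples whose first entry has finite spectrum.

\begin{proposition}\label{p:real}
We have $\re\Phi(\mu)=\re\mu$ for every $\mu\in\Sigma_m$.
\end{proposition}

\begin{proof}
The map $\Phi$ is continuous and preserves each $\Sigma_{m,R}$. By \eqref{e:moments}, we may thus assume that $\mu=\lambda_X$, where $X_1$ has finite spectrum. Let $Y$ be given by \eqref{e:perturb} with $d=3$, $B=\sum_{k\neq l}E_{kl}$ and $\eps$ small. Let $P$ be the minimal polynomial of $Y_1$, and choose $e_k\in\RR[x_1]$ with $e_k(Y_1)=E_{kk}$. These polynomials are orthogonal idempotents modulo $P$.

Since $\law(Y'_1)=\law(Y_1)$, the elements $F_k=e_k(Y_1')$ are projections of trace $1/3$ that commute with $Y_1'$ and sum to $1$. By Lemma~\ref{l:blocks}(1) and \eqref{e:FP}, for $k\neq l$ and $j\geq 2$, the operator $F_kY_j'F_l+F_lY_j'F_k$ has the same distribution as $E_{kk}Y_jE_{ll}+E_{ll}Y_jE_{kk}$. Hence
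\begin{equation}\label{e:offdiag}
\|F_kY_j'F_l+F_lY_j'F_k\|\leq\eps\qquad(k\neq l,\ 1\leq j\leq m).
\end{equation}

Let $c=y_{12}y_{23}y_{31}$. Then $c(Y)=\eps^3E_{11}$, and by \eqref{e:offdiag} the element $u=\eps^{-3}c(Y')$ is a contraction with $u=F_1uF_1$. Lemma~\ref{l:blocks}(2), with $n=0$, gives $\re\tau(u)=1/3$. Therefore,
\[
\|u-F_1\|_2^2=\tau(u^*u)-2\re\tau(u)+\tau(F_1)\leq0,
\]
so $c(Y')=\eps^3F_1$. The rest of Lemma~\ref{l:blocks}(2) now says that, for $k=1$ and every non-empty word $w$,
\[
\re\tau\bigl(w(F_kY'F_k)\bigr)=\re\tau\bigl(w(E_{kk}YE_{kk})\bigr).
\]
Relabelling the idempotents gives the same identity for $k=2,3$. Summing over $k$, we find that the block-diagonal tuples
\[
Z=\sum_kE_{kk}YE_{kk},\qquad \widetilde Z=\sum_kF_kY'F_k
\]
satisfy $\re\lambda_{\widetilde Z}=\re\lambda_Z$.

Finally, let $\eps\to0$. All the tuples involved remain uniformly bounded, and both $Y$ and $Z$ converge to $X\otimes1$ in norm. Hence $\lambda_{Y'}=\Phi(\lambda_Y)$ converges to $\Phi(\mu)$. By \eqref{e:offdiag}, $\|\widetilde Z_j-Y_j'\|\leq3\eps$, so $\lambda_{\widetilde Z}$ also converges to $\Phi(\mu)$. The result follows from \eqref{e:moments}.
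\end{proof}

\subsection{Imaginary parts and the isometry group}
A law $\mu$ is \emph{factorial} if $W^*(\mu)$ is a factor. Density results for factorial laws are known (see \cite{Dab,OSV,ISV}). We include a short proof of the version we need, using the classical device of storing generators in the entries of a matrix \cite{Wog}.

\begin{lemma}\label{l:factorial}
Every $\mu\in\Sigma_m$ is the $\W_2$-limit of a sequence of factorial laws contained in some $\Sigma_{m,R}$.
\end{lemma}

\begin{proof}
By norm approximation, we may assume that $\mu=\lambda_X$, where $X_1$ has finite spectrum. Let $N=W^*(X)*L(\mathbb F_2)$. The relative commutant of $L(\mathbb F_2)$ in $N$ is contained in $L(\mathbb F_2)$ \cite{Pop}, so $N$ is a factor. It is generated by finitely many self-adjoint elements $g_1,\dots,g_r$. Apply \eqref{e:perturb} in $N\otimes M_d(\CC)$, with $d=r+2$ and
\[
B=\sum_{k=1}^{r+1}1\otimes(E_{k,k+1}+E_{k+1,k})+\sum_{k=1}^rg_k\otimes(E_{k,k+2}+E_{k+2,k}).
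\]
For small $\eps$, the algebra $W^*(Y)$ contains every $E_{kk}$, and hence every off-diagonal block of $Y_2$. These blocks generate the factor $N\otimes M_d(\CC)$. Thus $\lambda_Y$ is factorial, and $Y\to X\otimes1$ in norm as $\eps\to0$.
\end{proof}

\begin{proposition}\label{p:normalised}
A normalised isometry $\Phi$ is either the identity or transposition.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:real}, $\Phi(\mu)+\Phi(\mu)^\top=\mu+\mu^\top$. If $\mu\in\Sigma_{m,R}$, all four laws are tracial states on the free product of $m$ copies of $C[-R,R]$. The tracial states of a unital $C^*$-algebra form a Choquet simplex \cite[Theorem 3.1.18]{Sak}, whose extreme points are the factorial ones. By the Riesz decomposition property, the inequality $\Phi(\mu)\leq\mu+\mu^\top$ allows us to write $\Phi(\mu)$ as a sum of two positive traces, dominated by $\mu$ and $\mu^\top$ respectively. If $\mu$ is factorial, these are multiples of $\mu$ and $\mu^\top$. In that case,
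\begin{equation}\label{e:sign}
\im\Phi(\mu)=s\,\im\mu\qquad\text{for some }s\in[-1,1].
\end{equation}
By Lemma~\ref{l:factorial}, \eqref{e:moments} and the compactness of $[-1,1]$, the statement \eqref{e:sign} holds for every $\mu\in\Sigma_m$.

Let $\Omega=\{\mu:\im\mu\neq0\}$. Laws outside $\Omega$ are fixed both by $\Phi$ and by transposition. For $\mu\in\Omega$, the number $s=s(\mu)$ is unique, and applying \eqref{e:sign} to the normalised isometry $\Phi^{-1}$ shows that $s(\mu)=\pm1$. Thus $\Phi(\mu)\in\{\mu,\mu^\top\}$. Since $\Phi$ is injective, $s(\mu^\top)=s(\mu)$.

It remains to prove that $s$ is constant. Along a segment of mixtures $\mu_t$ contained in $\Omega$, the function $s(\mu_t)$ is locally a quotient $\im\Phi(\mu_t)(w)/\im\mu_t(w)$. It is therefore continuous by \eqref{e:moments}, and hence constant. Now let $\mu,\nu\in\Omega$. If the segment from $\mu$ to $\nu$ leaves $\Omega$, then $\im\nu$ is a negative multiple of $\im\mu$, and so the segment from $\mu$ to $\nu^\top$ lies in $\Omega$. In both cases, $s(\mu)=s(\nu)$.
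\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quadratic}]
By Propositions~\ref{p:dirac}, \ref{p:normalise} and \ref{p:normalised}, every isometry is a map $\varphi_\#\circ\cR_U$, possibly composed with transposition. These are exactly the maps in the statement, and they are isometries by Subsection~\ref{ss:examples}. In the parametrisation of the theorem, $\varphi$ acts on the mean and $U$ acts on the centred part. We thus have a surjective homomorphism
\[
\Isom(\RR^m)\times\Or(m)\times\ZZ/2\to\Isom(\Sigma_m,\W_2).
\]
Consider an element of its kernel. Evaluating on Dirac laws gives $\varphi=\id$. Evaluating on the laws $\lambda_{Av}$ with $\tau(A)=0$ and $\tau(A^3)\neq0$ gives $U=I$. Since transposition is not the identity, the kernel is trivial.
\end{proof}

\begin{remark}
Theorem~\ref{t:quadratic} also holds for the larger space of laws of square-integrable tuples, in which optimal couplings still exist \cite[Appendix]{GJNS}. Indeed, Subsections~\ref{ss:dirac} and \ref{ss:lines} apply to that space once $K$ is replaced by its closure in $L^2(0,1)$, and they reduce the problem to a normalised isometry. Such an isometry preserves each $\law(X_j)$. It therefore restricts to an isometry of the dense subspace $\Sigma_m$, where Proposition~\ref{p:normalised} applies.
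\end{remark}

\section{Proof of Theorem~\ref{t:other p}: Rigidity for other exponents}

Fix $1<p<\infty$ with $p\neq2$. We recover $\W_2$ from $\W_p$ by translating one of the two laws far away. We write $\mu+a$ for the translate of $\mu$ by $a\in\RR^m$.

\begin{lemma}\label{l:p to 2}
If $\Phi\in\Isom(\Sigma_m,\W_p)$ fixes every Dirac law, then $\Phi\in\Isom(\Sigma_m,\W_2)$.
\end{lemma}

\begin{proof}
Fix $\mu,\nu\in\Sigma_m$ and $c\in(0,\infty)^m$. For a coupling $(X,Y)$, put $Z=X-Y$. The norms $\|Z_j\|$ are bounded independently of the coupling, so $rc_j+Z_j$ is positive for large $r$. Taylor's formula gives
\begin{equation}\label{e:taylor}
\|rc+Z\|_p^p=\sum_{n=0}^3\binom pn r^{p-n}\sum_jc_j^{p-n}\tau(Z_j^n)+O(r^{p-4})\qquad(r\to\infty),
\end{equation}
uniformly over all couplings. Take $c=(1,\dots,1)$. The terms with $n\leq1$ do not depend on the coupling, and $\binom p2>0$. Taking the infimum, we obtain
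\[
\W_p(\mu+rc,\nu)^p=mr^p+p\,r^{p-1}\sum_j(\overline X_j-\overline Y_j)+\binom p2r^{p-2}\,\W_2(\mu,\nu)^2+O(r^{p-3}).
\]
By Proposition~\ref{p:dirac}, $\Phi$ commutes with translations, so the left-hand side is unchanged when $\mu,\nu$ are replaced by $\Phi(\mu),\Phi(\nu)$. Comparing the coefficients of the two expansions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:other p}]
By Proposition~\ref{p:dirac}, it suffices to show that an isometry $\Phi$ fixing every Dirac law is the identity or transposition. By Lemma~\ref{l:p to 2} and Theorem~\ref{t:quadratic}, we may assume, after composing with transposition if necessary, that $\Phi=\cR_U$ for some $U\in\Or(m)$.

Choose a self-adjoint $A$ with $\tau(A)=0$ and $\tau(A^3)\neq0$, and let $v$ be the $i$-th standard basis vector. Since $\Phi$ preserves distances to Dirac laws,
\[
\|rc+Av\|_p=\|rc+A\,Uv\|_p\qquad(r>0,\ c\in(0,\infty)^m).
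\]
The terms with $n=2$ in \eqref{e:taylor} give $c_i^{p-2}=\sum_jc_j^{p-2}U_{ji}^2$ for all $c$. As $p\neq2$, this forces $Uv=\pm v$. Moreover, $\binom p3\neq0$, so the terms with $n=3$ give $Uv=v$. Hence $U=I$.
\end{proof}

\section{Proof of Theorem~\ref{t:simplex}: Rigidity of trace simplices}

Fix $R>0$ and $1<p<\infty$, and let $Q=[-R,R]^m$. We show that isometries of $\Sigma_{m,R}$ extend to $\Sigma_m$, and then apply the previous results.

\begin{lemma}\label{l:extend}
Let $\Phi\in\Isom(\Sigma_{m,R},\W_p)$. After composition with a signed permutation of the variables, $\Phi$ extends to an isometry of $(\Sigma_m,\W_p)$ that fixes every Dirac law.
\end{lemma}

\begin{proof}
Every coupling of two laws in $\Sigma_{m,R}$ satisfies $\|X-Y\|_p^p\leq m(2R)^p$. If $\W_p(\mu,\nu)^p=m(2R)^p$, the tensor product coupling gives $|X_j\otimes1-1\otimes Y_j|=2R$ for all $j$. This forces $X_j=-Y_j$ to be one of the scalars $\pm R$. Thus the diameter of $\Sigma_{m,R}$ is realised exactly by the pairs of Dirac laws at opposite vertices of $Q$.

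It follows that $\Phi$ permutes the vertices of $Q$ and preserves their Hamming distance. Every such permutation is induced by a signed permutation of the coordinates, so we may assume that $\Phi$ fixes each vertex.

If $a\in Q$ and $0<t<1$, then $D_{a,t}$ maps $\Sigma_{m,R}$ into itself. By Lemma~\ref{l:dilation}, $\Phi$ commutes with $D_{a,t}$ whenever it fixes $\delta_a$. The set of $a\in Q$ with $\Phi(\delta_a)=\delta_a$ is therefore convex, and so equals $Q$. For $\mu\in\Sigma_m$, define
\[
\widetilde\Phi(\mu)=D_{0,1/t}\circ\Phi\circ D_{0,t}(\mu),
\]
where $t>0$ is so small that $D_{0,t}(\mu)\in\Sigma_{m,R}$. This does not depend on $t$, since $\Phi$ commutes with $D_{0,s}$ for $0<s<1$. The map $\widetilde\Phi$ extends $\Phi$, preserves distances and fixes every Dirac law. The same construction applied to $\Phi^{-1}$ gives its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:simplex}]
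Signed permutations and transposition are isometries of $\Sigma_{m,R}$, and they generate a group of order $2^{m+1}m!$. By Lemma~\ref{l:extend} and Theorems~\ref{t:quadratic} and \ref{t:other p}, it only remains to show that a rotation $\cR_U$ preserving $\Sigma_{m,R}$ has $U=I$.

Let $a,b\in Q$. The law $(1-\eps)\delta_a+\eps\delta_b$ has mean $a_\eps=(1-\eps)a+\eps b$, and its image under $\cR_U$ has an atom at $a_\eps+U(b-a_\eps)$. This point must lie in $Q$. Letting $\eps\to0$, we obtain
\[
(I-U)a+UQ\subset Q\qquad\text{for all }a\in Q.
\]
Taking $a=0$ and comparing volumes gives $UQ=Q$. Thus translation by $(I-U)a$ maps the bounded set $Q$ into itself. Hence $(I-U)a=0$ for all $a\in Q$, and $U=I$.
\end{proof}

\end{document}
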